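\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bd}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal lower bounds for the first eigenvalue of the magnetic Laplacian with closed potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colbois and Savo bounded from below the first magnetic Neumann eigenvalue of a Riemannian cylinder with closed potential, in terms of the flux $\Phi$ and of the distortion $K$ and the length $L$ of a foliation. We find the best possible bound for all values of these parameters: it is
$4L^{-2}\arcsin^2\big(\frac{2\sqrt K}{1+K}\sin\pi\Phi\big)$.
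We then show that the same formula is the optimal bound for starlike plane annuli, with $K$ the ratio of the maximal to the minimal width and with no assumption on the slope of the outer curve. For domains with any number of convex holes we obtain the sharp power of that ratio.

\medskip
\noindent{\it Mathematics Subject Classification.} 58J50, 35P15.

\noindent{\it Key words and phrases.} Magnetic Laplacian, zero magnetic field, optimal lower bounds, weighted Wirtinger inequality.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a compact Riemannian surface with boundary and let $A$ be a smooth real $1$-form on it. For complex valued functions put $\nabla^Au=du-iuA$. The magnetic Laplacian $(\nabla^A)^\star\nabla^A$, with the Neumann condition $\nabla^A_Nu=0$ on $\bd\Omega$, has lowest eigenvalue
\[
\lambda_1(\Omega,A)=\min_{u\ne0}\frac{\int_\Omega\abs{\nabla^Au}^2}{\int_\Omega\abs u^2}.
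\]
The {\it flux} of $A$ along a loop $c$ is $\frac1{2\pi}\oint_cA$. The orientation of $c$ will never matter.

When $A$ is closed, $\lambda_1$ vanishes exactly when all fluxes are integers \cite{Sh,HHHO}, and one would like to quantify its positivity in the other cases. Colbois and Savo did this for cylinders and plane annuli in \cite{CS1}. In \cite{CS2} they improved the estimate for convex annuli and treated several holes. As far as we know, these are the best available lower bounds in the settings considered below. For upper bounds and isoperimetric inequalities see \cite{CS3,CPS,MPS}.

\subsection{Main lower bound}

A {\it Riemannian cylinder} is $\Omega=[0,1]\times\mathbf S^1$ with an arbitrary metric. Let $\psi$ be a smooth function on $\Omega$ without critical points, constant on each boundary circle. Following \cite{CS1}, we set
\[
K=\frac{\max\abs{\nabla\psi}}{\min\abs{\nabla\psi}},\qquad L=\max_r\,\abs{\psi^{-1}(r)},
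\]
where $\abs{\psi^{-1}(r)}$ is the length of the level curve, and we say that $\Omega$ is {\it $K$-foliated} by $\psi$. A closed form $A$ has the same flux $\Phi$ along all level curves. We write $\nu=\dist(\Phi,\Z)\in[0,\frac12]$. Theorem 1 of \cite{CS1} states that
\begin{equation}\label{old}
\lambda_1(\Omega,A)\ge\frac{4\pi^2\nu^2}{KL^2},
\end{equation}
and that, for $\Phi\notin\Z$, equality forces $\Omega$ to be a Riemannian product of an interval and a circle. Our main result gives the exact dependence on $K$ and $\Phi$. Define
\[
\Lambda(K,\Phi)=4\arcsin^2\Big(\frac{2\sqrt K}{1+K}\,\sin\pi\Phi\Big).
\]

\begin{thm}\label{main}
Let $\Omega$ be a Riemannian cylinder, $K$-foliated by $\psi$, and let $A$ be a closed $1$-form with flux $\Phi$.

\smallskip\noindent{\rm a)} One has
\begin{equation}\label{new}
\lambda_1(\Omega,A)\ge\frac{\Lambda(K,\Phi)}{L^2}.
\end{equation}

\noindent{\rm b)} For every $K\ge1$, $L>0$ and $\Phi\in\R$, the right-hand side is the infimum of $\lambda_1(\Omega,A)$ over all $(\Omega,\psi,A)$ with these data.

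\smallskip\noindent{\rm c)} If $\Phi\notin\Z$, equality holds in \eqref{new} if and only if $K=1$ and $\Omega$ is a Riemannian product.
\end{thm}

We will check in Section \ref{prelim} that
\begin{equation}\label{compare}
\frac{4\pi^2\nu^2}{K}\le\Lambda(K,\Phi)\le\frac{16\pi^2K\nu^2}{(1+K)^2},
\end{equation}
where the first inequality is strict as soon as $K>1$ and $\nu>0$. As $K\to\infty$, the ratio of \eqref{new} to \eqref{old} tends to $4\sin^2(\pi\nu)/(\pi\nu)^2$, which lies between $16/\pi^2$ and $4$.

As in \cite{CS1}, the proof integrates an inequality on the level curves by means of the coarea formula. The new ingredient is an optimal weighted inequality on the circle, Lemma \ref{circle}. For $\Phi=\frac12$ that lemma follows from the Wirtinger inequality of Piccinini and Spagnolo \cite{PS} (see also \cite{Ri}); we have not found it in the literature for other fluxes. Its extremal weight is the quarter-wave stack of optics, which has a classical dispersion relation and is extremal for related spectral gap problems \cite{OW}.

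\subsection{Doubly connected planar domains}

Let $\Omega\subset\R^2$ be bounded by a smooth convex inner curve $\Sigma_1$ and a smooth outer curve $\Sigma_2$. We call $\Omega$ {\it starlike} if each outer normal half-line of $\Sigma_1$ meets $\Sigma_2$ exactly once. This is automatic when $\Sigma_2$ is convex. The {\it widths} $\beta$ and $B$ are the least and the greatest length of the resulting segments, and $L=\abs{\Sigma_2}$.

Theorem 2 of \cite{CS1} gives $\lambda_1\ge 4\pi^2\nu^2m\beta/(BL^2)$, where $m$ is the least cosine of the angle between these segments and the normal to $\Sigma_2$. This is void for $m=0$. When $\Sigma_2$ is convex it yields $4\pi^2\nu^2\beta^2/(BL)^2$. In the convex case, Theorem 1 of \cite{CS2} gives the bound
\begin{equation}\label{oldplane}
\lambda_1(\Omega,A)\ge C\,\frac{\pi^2\nu^2}{L^2}\,\frac\beta B,
\qquad C=\frac{\abs F^2}{8\,({\rm diam}\,F)^4},
\end{equation}
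where $F$ is the region enclosed by $\Sigma_2$. It also allows $C=1$ if $\beta$ is smaller than the injectivity radius of $\Sigma_2$. We show that neither $m$ nor the shape of $F$ is needed, and we find the optimal bound.

\begin{thm}\label{plane}
Let $\Omega$ be a starlike annulus and let $A$ be a closed $1$-form with flux $\Phi$ along $\Sigma_1$.

\smallskip\noindent{\rm a)} One has
\[
\lambda_1(\Omega,A)\ge\frac{\Lambda(B/\beta,\Phi)}{L^2}
=\frac4{L^2}\arcsin^2\Big(\frac{2\sqrt{\beta B}}{\beta+B}\,\sin\pi\Phi\Big).
\]

\noindent{\rm b)} For all values of $B/\beta$, $L$ and $\Phi$, the right-hand side is the infimum of $\lambda_1$, even among annuli bounded by two convex curves.
\end{thm}

By \eqref{compare}, the inequality in \eqref{oldplane} therefore holds with $C=4$ for every starlike annulus.

\subsection{Planar domains with several holes}

Let $F\subset\R^2$ be a smooth compact domain, and let $\Omega$ be obtained from $F$ by removing the interiors of disjoint smooth compact convex sets $G_1,\dots,G_n\subset{\rm int}\,F$. Put $G=\bigcup G_j$. We assume that every shortest segment from a point of $\Omega$ to $G$ lies in $\Omega$, which is always true if $F$ is convex. Set
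\[
b=\min\Big\{\dist(G,\bd F),\ \tfrac12\min_{i\ne j}\dist(G_i,G_j)\Big\},\qquad
R=\max_{x\in F}\dist(x,G).
\]
Let $\nu_j$ be the distance to $\Z$ of the flux of $A$ along $\bd G_j$, and let $\nu=\min_j\nu_j$.

As in \cite{CS2}, let $\beta$ and $B$ be the least and the greatest length of a segment which leaves some $\bd G_j$ orthogonally and stops when it next meets $\bd\Omega$. Then $b\ge\beta/2$ and $R\le B$. For convex $F$, Theorem 2 of \cite{CS2} states that
\begin{equation}\label{oldholes}
\lambda_1(\Omega,A)\ge\frac{\pi^2\nu^2}{2(\abs{\bd F}+2\pi B)^2}\,\frac{\beta^4}{B^4},
\end{equation}
and the authors remark that the fourth power is probably not sharp.

\begin{thm}\label{holes}
Let $\Omega$ be as above and let $A$ be closed.

\smallskip\noindent{\rm a)} One has
\[
\lambda_1(\Omega,A)\ge\frac bR\,\min_j\frac{4\pi^2\nu_j^2}{(\abs{\bd G_j}+2\pi R)^2}.
\]
The constant $4\pi^2$ cannot be increased, whatever the values of $R/b$ and $\nu>0$.

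\smallskip\noindent{\rm b)} If $F$ is convex, and if $n=2$ or all the holes are disks, then
\[
\lambda_1(\Omega,A)\ge\frac{\Lambda(2B/\beta,\nu)}{\abs{\bd F}^2}.
\]

\noindent{\rm c)} Let $F$ be convex and let the holes be disks shrinking to $n$ distinct interior points, with fixed fluxes and $\nu>0$. Then, with $b$ and $R$ computed for these points,
\[
\liminf\lambda_1\ge\frac1{R^2\big(2\nu^{-2}+\log(R/b)\big)}.
\]
\end{thm}

Part a) improves \eqref{oldholes} by a factor of at least $4(B/\beta)^3$. The resulting first power of $\beta/B$ is sharp for every $n$ (Example \ref{power}). Part c) concerns Aharonov--Bohm poles, for which Theorem 3 of \cite{CS2} gives a bound quadratic in the separation. The logarithm cannot be removed, by the upper bounds of \cite{CS3}; see also \cite{FRS} for the asymptotics when a pole approaches the boundary.

One question is left open. The domains showing that the constant in a) is optimal have non-convex $F$, and we do not know whether b) holds for three or more arbitrary convex holes in a convex $F$.

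\section{Proof of the main theorem}

\subsection{Preliminary facts and notation}\label{prelim}

Put
\[
\kappa=\frac{2\sqrt K}{1+K},\qquad q=\frac{K-1}{K+1},\qquad T(x)=\arcsin(\kappa\sin x),\quad 0\le x\le\frac\pi2 .
\]
Then $\kappa^2+q^2=1$ and $\Lambda(K,\Phi)=4T(\pi\nu)^2$. In particular $\Lambda$ is continuous, non-increasing in $K$ and non-decreasing in $\nu$. If $K>1$, then $T'\ge0$ and
\begin{equation}\label{Tprime}
T'(x)^2=1-\frac{q^2}{1-\kappa^2\sin^2x},
\end{equation}
so $T$ is concave. As $T'(0)=\kappa$ and $T(\frac\pi2)=2\arctan K^{-1/2}$, we get
\[
\frac4\pi\arctan(K^{-1/2})\,x\le T(x)\le\kappa x.
\]
Since $\arctan y>\frac\pi4y$ for $0<y<1$, this proves \eqref{compare} and the assertion following it.

The next lemma is proved in the Appendix.

\begin{lemma}\label{circle}
Let $w:\R\to[1,K]$ be measurable and $\ell$-periodic. Let $v\in H^1_{\rm loc}(\R,\mathbf C)$, $v\not\equiv0$, satisfy $v(s+\ell)=e^{-2\pi i\Phi}v(s)$. Then
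\begin{equation}\label{wirt}
\int_0^\ell w\abs{v'}^2\ge\frac{\Lambda(K,\Phi)}{\ell^2}\int_0^\ell w\abs v^2 .
\end{equation}
If $w=1$ on $(0,\frac\ell2)$ and $w=K$ on $(\frac\ell2,\ell)$, equality holds for some Lipschitz $v$. If $K>1$, $\Phi\notin\Z$ and $w$ is continuous, the inequality is strict.
\end{lemma}

We apply it as follows. Let $c$ be a rectifiable loop of length $\ell$ and flux $\Phi$, parametrized by arc-length, and let $u\in C^1(\Omega)$. Then
\begin{equation}\label{gauge}
v(s)=u(c(s))\exp\Big(-i\int_0^sA(c')\Big)
\end{equation}
is Lipschitz and satisfies $v(s+\ell)=e^{-2\pi i\Phi}v(s)$. Moreover $\abs v=\abs{u\circ c}$, and $\abs{v'}=\abs{\nabla^A_{c'}u}$ almost everywhere.

\subsection{Proof of the lower bound}

Theorem \ref{main}a is a special case of the following statement, in which $\Omega$ need not be a cylinder and $A$ need not be closed.

\begin{prop}\label{foliation}
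Let $\psi:\Omega\to\R$ be Lipschitz, with $p\le\abs{\nabla\psi}\le Kp$ almost everywhere for some constant $p>0$. Assume that, for almost every $r$ in the range of $\psi$, the set $\psi^{-1}(r)$ is a rectifiable Jordan curve of length at most $L$, along which the flux of $A$ is at distance at least $\nu$ from $\Z$. Then, for all $u\in C^1(\Omega)$,
\[
\int_\Omega\abs{\nabla^Au}^2\ge\frac{\Lambda(K,\nu)}{L^2}\int_\Omega\abs u^2 .
\]
\end{prop}

\begin{proof}
By the coarea formula, for almost every $r$ the weight $w=Kp/\abs{\nabla\psi}$ is defined and lies in $[1,K]$ at almost every point of $\psi^{-1}(r)$. Lemma \ref{circle}, applied to the function \eqref{gauge}, gives
\begin{equation}\label{level}
\int_{\psi=r}\frac{\abs{\nabla^Au}^2}{\abs{\nabla\psi}}\ge\frac{\Lambda(K,\nu)}{L^2}\int_{\psi=r}\frac{\abs u^2}{\abs{\nabla\psi}} .
\end{equation}
Integrating in $r$ and using the coarea formula again, we get the assertion.
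\end{proof}

\subsection{Proof of the equality case}

Assume $\Phi\notin\Z$ and let $u$ be a first eigenfunction. If $K>1$, the weight $w$ above is continuous. Then \eqref{level} is strict on every level curve where $u$ does not vanish identically. These levels form a non-empty open set, so \eqref{new} is strict.

If $K=1$, then \eqref{new} coincides with \eqref{old}, and Theorem 1b of \cite{CS1} says that equality characterizes Riemannian products. This proves c). Part b) is proved in Example \ref{excyl}.

\section{Proof of Theorem \ref{plane}: plane annuli}\label{secplane}

Let $G$ and $F$ be the compact regions enclosed by $\Sigma_1$ and $\Sigma_2$. Let $\gamma(s)$ be an arc-length parametrization of $\Sigma_1$, with outer normal $N(s)$ and curvature $k(s)\ge0$. Outside $G$ we use the coordinates
\[
X(t,s)=\gamma(s)+tN(s),\qquad t=\dist(\cdot,G).
\]
The metric is $dt^2+\Theta^2ds^2$, with $\Theta(t,s)=1+tk(s)$. Since $k\ge0$,
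\begin{equation}\label{theta}
\frac{\Theta(t',s)}{\Theta(t,s)}\ge\frac{t'}t\qquad\text{for }0<t'\le t .
\end{equation}
We have $\Omega=\{0\le t\le\rho(s)\}$ for a continuous function $\rho$ with minimum $\beta$ and maximum $B$.

For $x=X(t,s)\in\Omega$, let $S_x$ be the segment from $\gamma(s)$ to $x$, and define
\[
\phi(x)=\dist(S_x,\Sigma_2),\qquad
\psi(x)=\max\Big\{\frac tB,\ 1-\frac{\phi(x)}\beta\Big\}.
\]
Then $\psi=0$ on $\Sigma_1$, $\psi=1$ on $\Sigma_2$, and $\psi$ is non-decreasing along each normal ray. Theorem \ref{plane}a follows from Proposition \ref{foliation} and the next one. Part b) is proved in Example \ref{explane}.

\begin{prop}\label{psi}
{\rm a)} The function $\psi$ is Lipschitz, and $\frac1B\le\abs{\nabla\psi}\le\frac1\beta$ almost everywhere.

\noindent{\rm b)} For almost every $c\in(0,1)$, the set $\psi^{-1}(c)$ is a rectifiable Jordan curve homotopic to $\Sigma_1$, of length at most $L$.
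\end{prop}

We use a classical theorem on inner parallel curves, whose application to eigenvalue problems goes back to Makai, P\'olya, and Payne and Weinberger (see \cite{PW}).

\medskip\noindent
{\bf Hartman's theorem} (\cite{Ha}; see \cite[Sections 1 and 2.2]{DKL} for this formulation). {\it Let $F$ be a smooth, bounded, simply connected plane domain. For almost every $r>0$ less than its inradius, the set $\{x\in F:\dist(x,\bd F)=r\}$ is a finite disjoint union of piecewise smooth Jordan curves, of total length at most $\abs{\bd F}-2\pi r$.}

\medskip
The proof of Proposition \ref{psi} has three steps.

\medskip\noindent
{\bf Step 1: the gradient.} The nearest point projection onto $G$ is $1$-Lipschitz, so the Hausdorff distance between $S_x$ and $S_{x'}$ is at most $\abs{x-x'}$. Hence $\phi$ is $1$-Lipschitz and $\psi$ is $\frac1\beta$-Lipschitz.

Let $x=X(t,s)$ be an interior point where $\psi$ is differentiable. If $\psi(x)=t/B$, then $\psi-t/B$ has a minimum at $x$, and $\abs{\nabla\psi(x)}=1/B$.

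Otherwise $\psi=1-\phi/\beta$ near $x$, and $r=\phi(x)$ satisfies $0<r<\beta(1-t/B)$. Choose $y=X(t',s)\in S_x$ and $z\in\Sigma_2$ with $\abs{y-z}=r$. As $\dist(z,G)\ge\beta$, we have
\begin{equation}\label{tprime}
t'\ge\beta-r>\frac{\beta t}{B}.
\end{equation}
If $y=x$, then $\phi\le\abs{\,\cdot-z}$ with equality at $x$, so $\abs{\nabla\phi(x)}=1$.

If $y\ne x$, then $y$ is interior to $S_x$, so $z-y$ is orthogonal to $N(s)$. For $\sigma$ near $s$,
\[
\phi(X(t,\sigma))\le\abs{X(t',\sigma)-z},
\]
with equality at $\sigma=s$. The two sides therefore have the same derivative there, and that of the right-hand side is $\pm\Theta(t',s)$. By \eqref{theta} and \eqref{tprime},
\[
\abs{\nabla\phi(x)}\ge\frac{\Theta(t',s)}{\Theta(t,s)}\ge\frac\beta B .
\]
In both cases $\abs{\nabla\psi(x)}\ge1/B$. This proves a).

\medskip\noindent
{\bf Step 2: the length.} Fix $c\in(0,1)$ such that Hartman's theorem applies to $r=(1-c)\beta$. Let $a_0(s)$ be the first $t$ for which $\dist(X(t,s),\Sigma_2)=r$, and put $a(s)=\min\{a_0(s),cB\}$. By definition of $\psi$,
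\begin{equation}\label{sub}
\{\psi<c\}=\{t<a(s)\}.
\end{equation}
We claim that the periodic map $P(s)=X(a(s),s)$ has total variation at most $L$ over a period.

Let $U$ be the component of $\{x\in F:\dist(x,\Sigma_2)>r\}$ which contains $G$. Any point within distance $r$ of $\Sigma_2$ is joined to $\Sigma_2$ by a segment avoiding $U$. Hence $U$ is simply connected. Its boundary is then connected and separates the plane, so it is one of the Jordan curves in Hartman's theorem. Call it $\Gamma$; we have $\abs\Gamma\le L$.

Take $s_1<\dots<s_h$ in one period. The segments $\{X(t,s_i):0\le t\le a_0(s_i)\}$ are disjoint and cross the annulus between $\Sigma_1$ and $\Gamma$. Their endpoints $x_i=X(a_0(s_i),s_i)$ thus lie on $\Gamma$ in cyclic order, and the closed polygon $x_1\dots x_h$ has length at most $L$. The projection onto the convex set $\{\dist(\cdot,G)\le cB\}$ is $1$-Lipschitz and sends $x_i$ to $P(s_i)$. The claim follows.

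\medskip\noindent
{\bf Step 3: the level set.} The values of $\psi$ at its local extrema form a countable set, since each is the maximum or the minimum of $\psi$ on the trace of a rational disk. So we may assume that $c$ is not one of them.

By Step 2, $a$ has one-sided limits at every $s$. Call the smaller one $a_-(s)$ and the larger one $a_+(s)$. The set \eqref{sub} is open, so $a\le a_-\le a_+$. We make three observations.

\begin{itemize}
\item A point with $t\le a_+(s)$ is a limit of points of \eqref{sub}, so $\psi\le c$ there. Thus $\psi=c$ for $a(s)\le t\le a_+(s)$.
\item Near a point with $t>a_+(s)$ we have $\psi\ge c$. As $c$ is not a local minimum value, $\psi>c$ at that point.
\item If $a(s)<a_-(s)$, then $\psi\le c$ near $P(s)$, which would be a local maximum. Hence $a=a_-$.
\end{itemize}

Therefore $\psi^{-1}(c)=\{a_-(s)\le t\le a_+(s)\}$ is the image of $P$ with its jumps filled by the corresponding normal segments. This is a Jordan curve whose length is the total variation of $P$, and it retracts onto $\Sigma_1$ along the rays. This proves b). \qed

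\medskip
$\bullet$ Smoothness is not needed in the convex case. If $G\subset{\rm int}\,F$ are any compact convex sets, we can exhaust $F\setminus G$ by smooth convex annuli. The quantities $\beta=\dist(G,\bd F)$, $B=\max_F\dist(\cdot,G)$ and $L=\abs{\bd F}$ pass to the limit, and so does the inequality of Proposition \ref{foliation} with $K=B/\beta$.

\section{Proof of Theorem \ref{holes}: several holes}

As in \cite{CS2}, we divide $\Omega$ into pieces containing one hole each, and restrict a first eigenfunction $u$ to the pieces. Let
\[
V_j=\{x\in\Omega:\dist(x,G_j)<\dist(x,G_i)\text{ for all }i\ne j\}.
\]
These sets are disjoint. They cover $\Omega$ up to a null set, because $\dist(\cdot,G_i)-\dist(\cdot,G_j)$ is $C^1$ with non-zero gradient near its zero set. If $x\in V_j$, the shortest segment from $x$ to $G_j$ lies in $V_j$. So, in the normal coordinates of $\bd G_j$ and up to a null set,
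\[
V_j=\{0<t<\rho(s)\},\qquad b\le\rho\le R .
\]
Fix $j$ with $\nu_j>0$, and write
\[
V=V_j,\quad K=\frac Rb,\quad \mu=4\pi^2\nu_j^2,\quad \ell_t=\abs{\bd G_j}+2\pi t,\quad \delta=2\pi(R-b).
\]

\begin{prop}\label{cell}
One has $\int_V\abs u^2\le(C_1+C_2)\int_V\abs{\nabla^Au}^2$, where
\[
C_1=\frac K\mu\,\ell_b\Big(\ell_b+\frac32\delta\Big),\qquad C_2=R(R-b)(1+\log K).
\]
\end{prop}

\begin{proof}
Put $f=\abs u$. For $0<t<b$ the parallel curve at distance $t$ lies in $V$ and has length $\ell_t$. Let $E(t)$ be the integral over this curve of the squared tangential component of $\nabla^Au$. Then
\begin{equation}\label{two}
\int f(t,s)^2\,\Theta\,ds\le\frac{\ell_t^2}\mu E(t),\qquad
\max_sf(t,s)^2\le\frac52\,\frac{\ell_t}\mu E(t).
\end{equation}
The first inequality is Lemma \ref{circle} with constant weight. For the second, the function \eqref{gauge} satisfies
\[
4\nu_j\abs{v(s)}\le2\sin(\pi\nu_j)\abs{v(s)}=\abs{v(s+\ell_t)-v(s)}\le\sqrt{\ell_tE(t)},
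\]
and $\pi^2/4<5/2$.

On $\{(t,\tau,s):0<t<b,\ 0<\tau<\rho(s)\}$, with the measure $b^{-1}\Theta(\tau,s)\,dt\,d\tau\,ds$, consider the functions
\[
f_1=f(\tau,s),\qquad
f_2=\begin{cases}f(\tau,s)&\text{if }\tau\le b,\\ f(t,s)&\text{if }\tau>b.\end{cases}
\]
In the $L^2$ norm of this measure, $\|f_1\|^2=\int_V\abs u^2$. We estimate $f_2$ and $f_1-f_2$.

Since $\frac1b\int_b^R\Theta(\tau,s)\,d\tau=(K-1)\big(1+\frac{R+b}2k(s)\big)$, we have
\[
\|f_2\|^2\le\int_0^b\!\!\int f(t,s)^2\Big[K\Theta(t,s)+(K-1)\Big(\frac{R+b}2-t\Big)k(s)\Big]ds\,dt .
\]
Put $x=2\pi(b-t)$, so that $\ell_t=\ell_b-x$ and $0\le(K-1)x\le\delta$. By \eqref{two} and $\int k\,ds=2\pi$, the inner integral is at most $\ell_tE(t)/\mu$ times
\[
K(\ell_b-x)+\frac52(K-1)\Big(\frac\delta2+x\Big)
\le K\ell_b+\frac54(K-1)\delta+\frac32(K-1)x
\le K\Big(\ell_b+\frac32\delta\Big).
\]
Hence $\|f_2\|^2\le C_1E_{\rm tan}$, where $E_{\rm tan}=\int_0^bE(t)\,dt$.

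Next let $e(s)=\int_0^{\rho(s)}\abs{\nabla^A_{\bd_t}u}^2\,\Theta\,dt$ and $E_{\rm rad}=\int e(s)\,ds$. We have $\abs{\bd_tf}\le\abs{\nabla^A_{\bd_t}u}$. For $t<b<\tau<\rho(s)$, the Cauchy--Schwarz inequality and \eqref{theta} give
\[
\Theta(\tau,s)\abs{f(\tau,s)-f(t,s)}^2\le e(s)\int_t^\tau\frac{\Theta(\tau,s)}{\Theta(\sigma,s)}\,d\sigma\le e(s)\,\tau\log\frac\tau t .
\]
The mean of $\log(\tau/t)$ over $0<t<b$ is $1+\log(\tau/b)\le1+\log K$. Hence $\|f_1-f_2\|^2\le C_2E_{\rm rad}$. Finally,
\[
\|f_1\|^2\le\big(\sqrt{C_1E_{\rm tan}}+\sqrt{C_2E_{\rm rad}}\big)^2\le(C_1+C_2)(E_{\rm tan}+E_{\rm rad}),
\]
and $E_{\rm tan}+E_{\rm rad}\le\int_V\abs{\nabla^Au}^2$.
\end{proof}

\noindent{\bf Proof of a).} We may assume that all $\nu_j$ are positive. Since $\ell_R=\ell_b+\delta$ and $\ell_b\ge2\pi b$,
\[
\ell_R^2-\ell_b\Big(\ell_b+\frac32\delta\Big)=\delta\Big(\frac{\ell_b}2+\delta\Big)\ge\pi R\delta=2\pi^2R(R-b).
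\]
As $\mu\le\pi^2$ and $1+\log K\le K$, it follows that $C_1+C_2\le K\ell_R^2/\mu$. Summing Proposition \ref{cell} over $j$ gives the inequality. The optimality of the constant is proved in Example \ref{comb}.

\medskip\noindent
{\bf Proof of b).} The closed $\frac\beta2$-neighborhoods of the holes lie in $F$ and have disjoint interiors. We can divide $F$ into convex pieces $F_j$, each containing one of these neighborhoods. For $n=2$ we use a separating line, and for disks we use the power diagram of the enlarged disks.

Every $x\in F_j\setminus G_j$ is joined to $G_j$ by a normal segment contained in $\Omega$, so $\dist(x,G_j)\le B$. Thus $F_j\setminus G_j$ has widths between $\beta/2$ and $B$, and $\abs{\bd F_j}\le\abs{\bd F}$. We apply the remark at the end of Section \ref{secplane} to each piece and sum.

\medskip\noindent
{\bf Proof of c).} As $\abs{\bd G_j}\to0$, the constant $C_1$ tends to
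\[
\frac{2\pi R\,(3\pi R-\pi b)}{4\pi^2\nu_j^2}\le\frac{3R^2}{2\nu^2},
\]
while $C_2\le R^2(1+\log K)$. Since $1\le\frac1{4\nu^2}$, the assertion follows from Proposition \ref{cell}. \qed

\section{Sharpness of the lower bounds}

In the first two examples we fix $K$ and $\Phi$, and we let $v$ be the extremal function of Lemma \ref{circle} with $\ell=2\pi$. Let $w$ be a smooth $2\pi$-periodic function with minimum $1$ and maximum $K$. As $w$ tends in $L^1$ to the two-valued weight of the lemma,
\begin{equation}\label{Q}
Q(w):=\frac{\int_0^{2\pi}w\abs{v'}^2}{\int_0^{2\pi}w\abs v^2}\longrightarrow\frac{\Lambda(K,\Phi)}{4\pi^2}.
\end{equation}
We take $A=\Phi\,d\theta$ and the single valued test function $u=e^{i\Phi\theta}v(\theta)$. By scaling, it is enough to show that $L^2\lambda_1$ comes arbitrarily close to $\Lambda(K,\Phi)$.

\begin{ex}\label{excyl}
Give $[0,1]\times\mathbf S^1$ the metric $w(\theta)^2dr^2+d\theta^2$, and let $\psi=r$. Then $\abs{\nabla\psi}=1/w$, so the cylinder is $K$-foliated, with $L=2\pi$. The Rayleigh quotient of $u$ is $Q(w)$. With \eqref{Q}, this proves Theorem \ref{main}b.
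\end{ex}

\begin{ex}\label{explane}
In polar coordinates $(r,\theta)$, let
\[
\Omega_{\epsilon,w}=\{1\le r\le1+\epsilon w(\theta)\}.
\]
For fixed $w$ and small $\epsilon$, both boundary curves are convex, and $B/\beta=K$. As $\epsilon\to0$ we have $L\to2\pi$, and the Rayleigh quotient of $u$ is
\[
\frac{\int\log(1+\epsilon w)\abs{v'}^2\,d\theta}{\int(\epsilon w+\frac12\epsilon^2w^2)\abs v^2\,d\theta}\longrightarrow Q(w).
\]
This proves Theorem \ref{plane}b.
\end{ex}

\begin{ex}\label{comb}
We show that the constant in Theorem \ref{holes}a is optimal. For $K=1$ this follows from the previous example, so let $K>1$, $0<\Phi\le\frac12$ and $A=\Phi\,d\theta$. Take an integer $M\ge\epsilon^{-3}$ and put $\theta_i=2\pi i/M$. Consider $\Omega_{\epsilon,w}$, where now $1\le w\le K$, $w=1$ near each $\theta_i$, and $w=K$ outside a set of measure $\epsilon$. This is a comb with $b=\epsilon$ and $R=K\epsilon$.

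Let $\eta(r)$ be $0$ for $r\le1+\epsilon$, $1$ for $r\ge1+\epsilon+\epsilon^2$, and linear in between. Define
\[
u=\exp\big(i\Phi\,\eta(r)(\theta-\theta_i)\big)\qquad\text{for }\theta_i\le\theta<\theta_{i+1}.
\]
This function is Lipschitz on $\Omega_{\epsilon,w}$, and $\abs u=1$. We have $\nabla^Au=0$ for $r>1+\epsilon+\epsilon^2$, and $\abs{\nabla^Au}^2\le\Phi^2(1+4\pi^2\epsilon^2)$ elsewhere. Comparing areas, we get $\lambda_1\le\Phi^2/K+o(1)$ as $\epsilon\to0$. The lower bound of Theorem \ref{holes}a tends to the same value $\Phi^2/K$.
\end{ex}

\begin{ex}\label{power}
The following variant of an example in \cite{CS1} shows that, for every $n$, the power of $\beta/B$ cannot be lowered below $1$ when $F$ is convex. Let
\[
F=[-1-\epsilon,1+\epsilon]\times[-n,1],\qquad G_j=[-1,1]\times[\tfrac12-j,1-j],
\]
with the corners rounded at a scale much smaller than $\epsilon$. Then $\beta=\epsilon$ and $1\le B\le n+4$.

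The region $\Omega\cap\{y>-\frac12\}$ is simply connected, so $A=d\chi$ there. Take $u=e^{i\chi}\min\{1,1+2y\}$ in this region and $u=0$ elsewhere. Its energy is $4\epsilon+o(\epsilon)$, and $\int\abs u^2\ge2$ for small $\epsilon$. Hence $\lambda_1\le3\epsilon$ for small $\epsilon$, whatever the fluxes.
\end{ex}

\section{Appendix: proof of Lemma \ref{circle}}

If $\nu=0$, inequality \eqref{wirt} is trivial, and constants give equality. If $K=1$, the lemma follows by expanding $v$ in the functions $e^{2\pi i(k-\Phi)s/\ell}$, $k\in\Z$. So let $K>1$ and $\nu>0$. After rescaling we may assume that $\ell=2T(\pi\nu)$, and we must show that
\[
D:=\int_0^\ell w\big(\abs{v'}^2-\abs v^2\big)\ge0 .
\]
The idea, as in the Maupertuis--Jacobi principle, is to bound $D$ by the length of the curve $v$ in a rotationally symmetric metric. The metric is chosen according to the range of $\abs v$.

\medskip\noindent
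{\bf Step 1: a pointwise inequality.} Let $f=\abs v$, with minimum $f_0\ge0$ and maximum $f_1>0$. Set
\[
H=f_0^2+Kf_1^2,\qquad J=\sqrt K\,f_0f_1,\qquad g(x)=\min\{H-x^2,\ KH-K^2x^2\},
\]
and let
\[
\Pi(y)=Hy-y^2-J^2=(y-f_0^2)(Kf_1^2-y).
\]
Then
\[
x^2g(x)-J^2=\min\{\Pi(x^2),\Pi(Kx^2)\}.
\]
For $x\in[f_0,f_1]$, both $x^2$ and $Kx^2$ lie between the roots of $\Pi$, so this quantity is non-negative. We can therefore define $p\ge0$ on $[f_0,f_1]$ by
\[
p(x)^2=g(x)-\frac{J^2}{x^2},
\]
where the last term is omitted if $f_0=0$.

The function $w\mapsto wH-w^2x^2$ is concave, so it is at least $g(x)$ on $[1,K]$. Consequently
\begin{equation}\label{point}
w\abs{v'}^2-wf^2+H\ge w\abs{v'}^2+\frac{g(f)}w\ge2\sqrt{g(f)}\,\abs{v'} .
\end{equation}
If $f_0>0$, write $v=fe^{i\omega}$. Then $\abs{v'}^2=f'^2+f^2\omega'^2$, and the Cauchy--Schwarz inequality gives
\[
\sqrt{g(f)}\,\abs{v'}\ge p(f)\abs{f'}+J\abs{\omega'} .
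\]
Moreover $\int_0^\ell\abs{\omega'}\ge2\pi\nu$, because $\omega(\ell)-\omega(0)\in-2\pi\Phi+2\pi\Z$. If $f_0=0$, then $J=0$ and we simply use $\abs{v'}\ge\abs{f'}$. In both cases the periodic function $f$ crosses $[f_0,f_1]$ at least twice in a period. Integrating \eqref{point}, we obtain
\begin{equation}\label{D}
D\ge4\int_{f_0}^{f_1}p(x)\,dx+4\pi\nu J-2H\,T(\pi\nu).
\end{equation}

\medskip\noindent
{\bf Step 2: the integral.} Put $h=(Kf_1^2-f_0^2)/H$. Then $q\le h\le1$, and
\[
J=\frac H2\sqrt{1-h^2},\qquad \Pi\Big(\frac H2(1\pm t)\Big)=\frac{H^2}4(h^2-t^2).
\]
The first term in the definition of $g$ is the smaller one exactly when $x^2\le H/(K+1)$, and $H/(K+1)\in[f_0^2,f_1^2]$. On that part of $[f_0,f_1]$ we substitute $x^2=\frac H2(1-t)$. On the other part we substitute $Kx^2=\frac H2(1+t)$. Each time $t$ ranges over $[q,h]$, and we find
\[
\int_{f_0}^{f_1}p\,dx=\frac H4\int_q^h\sqrt{h^2-t^2}\,\Big(\frac1{1-t}+\frac1{1+t}\Big)dt
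=\frac H2\int_q^h\frac{\sqrt{h^2-t^2}}{1-t^2}\,dt .
\]
A primitive of the last integrand, vanishing at $t=h$, is
\[
-\arccos\frac th+\sqrt{1-h^2}\,\arcsin\frac{\sqrt{h^2-t^2}}{h\sqrt{1-t^2}} .
\]
Define $\alpha\in[0,\frac\pi2]$ by $\kappa\sin\alpha=\sqrt{1-q^2/h^2}$. Then $T(\alpha)=\arccos(q/h)$, and \eqref{Tprime} gives $T'(\alpha)=\sqrt{1-h^2}$. Recalling that $\kappa=\sqrt{1-q^2}$, we get
\[
\int_{f_0}^{f_1}p\,dx=\frac H2\big(T(\alpha)-\alpha T'(\alpha)\big),\qquad J=\frac H2\,T'(\alpha).
\]
Thus \eqref{D} reads
\[
D\ge2H\big[\,T(\alpha)+T'(\alpha)(\pi\nu-\alpha)-T(\pi\nu)\,\big].
\]
The bracket is non-negative because $T$ is concave. This proves \eqref{wirt}.

\medskip\noindent
{\bf Step 3: equality.} Let $w$ be the two-valued weight, and put $\tau=T(\pi\nu)=\ell/2$. For the equation $-(wv')'=wv$, the vector $(v,wv')$ is carried across each half-period by the matrix
\[
\begin{pmatrix}\cos\tau&w^{-1}\sin\tau\\-w\sin\tau&\cos\tau\end{pmatrix},\qquad w=1\text{ or }K .
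\]
The product of the two matrices has determinant $1$ and trace
\[
2\cos^2\tau-\Big(K+\frac1K\Big)\sin^2\tau=2-\frac4{\kappa^2}\sin^2\tau=2\cos2\pi\Phi .
\]
So $e^{-2\pi i\Phi}$ is one of its eigenvalues. The corresponding solution $v$ is Lipschitz and admissible, and an integration by parts gives $D=0$.

Finally, suppose that $w$ is continuous and $D=0$. Equality in the first inequality of \eqref{point} gives $wH-w^2f^2=g(f)$ almost everywhere. This forces $w\in\{1,K\}$, by strict concavity where $f>0$ and directly where $f=0$. Hence $w$ is constant. But then \eqref{wirt} holds with $4\pi^2\nu^2$ in place of $\Lambda(K,\Phi)$, and $\Lambda(K,\Phi)<4\pi^2\nu^2$ by \eqref{compare}. This contradicts $D=0$. \qed

\end{document}
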